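# Exact scaling laws for the seismic moment: Delayed healing, screening, and finite width in Olami-Feder-Christensen models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field data suggest that the seismic moment grows with the rupture area through three successive exponents, 3/2, 2 and 1. A viscoelastic spring-block model reproduces this sequence approximately in simulations. We prove it, with exactly these exponents, for an Olami-Feder-Christensen fault whose blocks heal only when the avalanche is over. We first bound the moment of a single rupture from both sides, for arbitrary arrangements of strength and nonnegative prestress. We then solve a slowly driven disordered fault on which every earthquake obeys the three-regime law. Both crossover areas are obtained as functions of the fault parameters, with no assumption of constant stress drop.

Hazard models convert a rupture area $A$ into a seismic moment through a relation $M_0\propto A^\eta$. Small earthquakes follow $\eta=3/2$. For ruptures that fill the seismogenic thickness, both $\eta=2$ (the $L$-model) [1,2] and $\eta=1$ [3] have been defended. Later fits accommodate the three values in turn as $A$ increases [4].

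Landes and Lippiello [5] asked which ingredients a spring-block fault needs in order to produce this sequence. The Olami-Feder-Christensen (OFC) model [6] gives only $\eta=1$. With random pinning wells, which define the quenched Edwards-Wilkinson (qEW) model, they found two regimes. With the viscoelastic (VqEW) model of Ref. [7] they found three (Table I). Their evidence is numerical, and they left open how the second crossover area $A^*$ depends on the fault parameters. Later work on this family has addressed aftershocks and stick-slip oscillations [8,9]. In continuum mechanics, energy balance has been used to describe elongated ruptures [10] and sequences of partial ruptures on faults loaded by creep [11]. To our knowledge, the three exponents have not been derived from the dynamics of a spring-block model.

Here we derive them by changing the healing rule of the OFC model: a block that fails stays weak until the avalanche stops. This is the crack rule of earlier automata [12]. Theorem 1 gives the moment of any compact rupture, whatever its history. Theorem 2 gives a slowly driven catalog in which compactness is itself proved, so that every event follows the law.

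**Table I.** Exponent $\eta$ in the three regimes. The OFC, qEW and VqEW columns are those reported in Ref. [5].

| Area | Fit [4] | OFC | qEW | VqEW | This work (exact) |
|---|---|---|---|---|---|
| Small | 3/2 | 1 | 1.375 | 1.54 ± 0.10 | 3/2 |
| Intermediate | 2 | 1 | 2.25 | 2.2 ± 0.1 | 2 |
| Large | 1 | 1 | 2.25 | 1.0 ± 0.025 | 1 |

***Definitions.*** The fault is an $L_x\times L_y$ lattice with $L_y\le L_x$, periodic along $x$ and free along $y$. Block $i$ has displacement $h_i$ and carries the stress

$$\sigma_i=k_0(w-h_i)+k_1\nabla^2h_i+k_2(\nabla^2h_i-u_i),$$

where $w$ is the position of the driving plate and $u_i$ describes the dashpots. Both are frozen during an avalanche. A slip field $s$ therefore changes the prestress $\sigma^0$ into $\sigma^0-\mathcal Ls$, with

$$\mathcal L=k_0-K\nabla^2,\qquad K=k_1+k_2,\qquad \xi=\sqrt{K/k_0}.$$

We assume that the screening length satisfies $1\le\xi\le L_x$.

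The set $\Omega$ of blocks that slip has area $A$. Its perimeter $P$ is the number of bonds joining it to stuck blocks, so the free sides do not count. With unit shear modulus, $M_0=\sum_is_i=A\overline D$. A stuck block receives the stress $J_i=K\sum_{j\sim i}s_j$, and we set $J_i=0$ on $\Omega$. Summing $\mathcal Ls$ over $\Omega$ gives the mean stress drop $\Delta\sigma$:

$$A\,\Delta\sigma=k_0M_0+\sum_iJ_i.\tag{1}$$

We define the rupture length $\ell=\max(\sqrt A,\,A/L_y)$ and put $\Lambda=\min(\ell,\xi)$. The law to be established is

$$c\,\theta A\Lambda\le M_0\le C\,\theta A\Lambda,\tag{2}$$

where $\theta$ is a failure strain defined below. When $L_y<\xi$,

$$A\Lambda=\begin{cases}A^{3/2}, & A\le A_c=L_y^2,\\ A^2/L_y, & A_c\le A\le A^*=\xi L_y,\\ \xi A, & A\ge A^*.\end{cases}\tag{3}$$

When $L_y\ge\xi$, the middle regime is absent and $A^*=\xi^2$.

***Instant healing and narrow wells.*** Equation (1) already fixes the last exponent of the models of Ref. [5]. In these automata a block whose stress exceeds the strength of its well jumps forward by a distance $z$, to the next well. The jump lowers its stress by at most $(k_0+4K)z$, and jumps of other blocks can only raise it. Apply this to the last jump of each block, and use the stability of the initial state. For bounded strengths and spacings, Eq. (1) gives

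$$z_{\min}\le\overline D\le\frac{f_{\max}-f_{\min}+(k_0+4K)z_{\max}}{k_0}.\tag{4}$$

If $z_{\min}>0$, then $\eta=1$ at large $A$ for every $k_2\ge0$. For Gaussian strengths and exponential spacings, the numerator is with high probability at most logarithmic in the system size and run length. The last qEW entry of Table I is therefore not asymptotic, and the saturation of slip does not require viscosity.

***Delayed healing and the crack model.*** We now give each block a strength $f_i\in[f_-,f_+]$, with $f_->0$. Stresses are measured from a uniform sliding friction, and $\theta=f_-/K$. Throughout, $c$ and $C$ denote positive constants that depend only on $f_+/f_-$.

An avalanche starts at a block with $\sigma_i\ge f_i$. Sliding blocks keep zero stress, so that $\mathcal Ls=\sigma^0$ on the sliding set and $s=0$ elsewhere. Stuck neighbors with $\sigma_i\ge f_i$ join this set one at a time. When none is left, all blocks heal.

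We consider prestresses $\sigma^0\ge0$, a property that the dynamics preserves when $k_2=0$. By the maximum principle, $s$ increases with the sliding set, so the order of failures does not affect $\Omega$. A failing block moves at once by at least $f_-/(k_0+4K)$, and the final state is stable. Thus

$$s_i\ge\theta/5\ \text{ on sliding blocks},\qquad J_i\le f_+\ \text{ at arrest}.\tag{5}$$

For $k_0=0$ and equal strengths, one avalanche is essentially the boundary sandpile of Aleksanyan and Shahgholian [13], who obtained growth and Lipschitz estimates for a point source (see also Ref. [14]). We borrow their comparison principle and their bound on the perimeter by the total load. Our upper bound adapts the barrier method of Alt and Caffarelli [15].

**Theorem 1.** *For any strengths in $[f_-,f_+]$ and any prestress $\sigma^0\ge0$, every rupture satisfies*

$$\overline D\ge c\,\theta\min(A/P,\ \xi),\tag{6}$$

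$$\overline D\le C\,\theta\,\ell\qquad\text{if }P>0\text{ and }\ell\le\xi,\tag{7}$$

$$\overline D\le\Delta\sigma/k_0,\qquad P\le5A\,\Delta\sigma/f_-.\tag{8}$$

Call a rupture compact if $P\le\gamma A/\Lambda$ for a fixed $\gamma\ge1$. Discs and rectangles that span the fault width are examples. By Eqs. (6) and (7), compact ruptures with $A<A^*$ obey Eq. (2), with $c$ replaced by $c/\gamma$. Beyond $A^*$ their slip lies between $c\theta\xi/\gamma$ and $\max\sigma^0/k_0$, so $\eta=1$.

Equation (8) follows from Eqs. (1) and (5). We prove the other two bounds in turn.

*Lower bound.* Fix an integer $2\le r\le\xi$. Cut the fault into boxes with sides in $[r,2r)$, leaving the $y$ direction uncut if $L_y<r$.

A set $S$ that fills at most half of a box is joined to the rest of that box by at least $|S|/r$ bonds. To see this for an $m\times n$ box, connect each ordered pair of sites by a horizontal and then a vertical segment. At least $|S|mn$ of these paths cross the boundary of $S$, and each bond carries at most $rmn$ paths.

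For a box $B$, stop the avalanche when exactly $\min(|\Omega\cap B|,\lfloor|B|/2\rfloor)$ of its blocks are sliding. This number is at least $|\Omega\cap B|/3$. Denote the fields at that stage by primes. Equation (5) gives

$$\sum_{i\in B}J_i'\ge\frac{f_-\,|\Omega\cap B|}{15\,r}.$$

The stress is $\sigma^0+J$ on stuck blocks and zero on sliding ones. Since $\sigma^0\ge0$, comparison with the final state gives $J'-J\le\mathcal L(s-s')$ everywhere.

Let $B^+$ be the union of $B$ and its at most eight neighboring boxes. Choose a cutoff $0\le\chi\le1$ that equals 1 on $B$, such that $\chi$ and $\mathcal L\chi$ vanish outside $B^+$ and $|\mathcal L\chi|\le CK/r^2$. This is possible because $r\le\xi$. Multiply the last inequality by $\chi$, sum by parts, and use $0\le s'\le s$:

$$\frac{f_-\,|\Omega\cap B|}{15\,r}\le\sum_{B^+}J+\frac{CK}{r^2}\sum_{B^+}s.\tag{9}$$

Only final quantities remain, so we may sum over boxes:

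$$\frac{f_-A}{15\,r}\le9f_+P+\frac{CKM_0}{r^2}.$$

Take $r=\lfloor\min(f_-A/(270f_+P),\,\xi)\rfloor$. If $r\ge2$, we obtain $M_0\ge c\theta Ar$. Otherwise $\min(A/P,\xi)\le C$, and Eq. (6) follows from Eq. (5). ∎

*Upper bound.* We use only three facts: $s\ge0$, $\mathcal Ls\ge0$ on $\Omega$, and $s\le f_+/K$ next to a stuck block. Extend all fields to $\mathbb Z^2$ by reflection in the free sides and by periodicity. Let $d(x)$ be the Euclidean distance from a site $x$ to the nearest stuck block. Write $\langle s\rangle_{x,\rho}$ for the average over the disc $B(x,\rho)=\{z:|z-x|\le\rho\}$. We claim that

$$\langle s\rangle_{x,d/10}\le C\theta d\qquad\text{whenever }0<d=d(x)\le2\xi.\tag{10}$$

The first step is a mean-value inequality. If $v\ge0$, and $\nabla^2v\le4v/d^2$ for $|z-x|<d$, then

$$\langle v\rangle_{x,d/10}\le C\min_{B(x,d/10)}v.\tag{11}$$

For $d<10$ the disc is a single site. Otherwise put $n=\lfloor d/2\rfloor$ and start a random walk, with unit rate per bond, at $z\in B(x,d/10)$. Kill it when either coordinate has changed by $n$, so that it stays within distance $d$ of $x$. At time $n^2$, each coordinate has survived and moved by a given $j$, with $|j|\le n/2$, with probability

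$$\frac1n\sum_{\substack{k\text{ odd}\\ k<2n}}e^{-4n^2\sin^2(k\pi/4n)}\cos\frac{k\pi j}{2n}\ \ge\ \frac1n\Big(\frac{e^{-\pi^2/4}}{\sqrt2}-\sum_{k\ge3}e^{-k^2}\Big)\ \ge\ \frac1{20n}.$$

These displacements cover $B(x,d/10)$, because $n/2\ge d/5$. Along the walk, $e^{-4t/d^2}v$ is a supermartingale. Hence $v(z)\ge(400\,e\,n^2)^{-1}\sum_{B(x,d/10)}v$, which is Eq. (11).

It remains to bound $\mu=\min_{B(x,d/10)}s$. Put $x$ at the origin, and first suppose $d\ge40$. On the annulus $d/10<|z|<d$, consider $\psi=|z|^{-2}-d^{-2}$. With $R=|z|^2>16$,

$$\nabla^2\psi\ge\frac4{R+1}+\frac{8R}{(R+1)^3}-\frac4R\ge\frac1{R^2}\ge\frac{4\psi}{d^2},$$

so $\mathcal L\psi\le0$ there. Also $\psi\le400/d^2$ on the inner boundary and $\psi\le0$ on the outer one. The maximum principle gives $s\ge\mu d^2\psi/400$ on the annulus. The nearest stuck block has a neighbor with $|z|^2\le d^2-d$, at which $\psi\ge d^{-3}$ and $s\le f_+/K$. Therefore $\mu\le400\,d f_+/K$.

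For $d<40$, note that $\mathcal Ls_i\ge0$ implies $s_j\le5s_i$ at each neighbor $j$ of $i$. Following a shortest path from the nearest stuck block gives, for any $d$,

$$s_x\le5^{2d}f_+/K.\tag{12}$$

Thus $\mu\le C\theta d$ in both cases, and Eq. (11) yields Eq. (10).

Next let $n=\lceil d(x)/\sqrt2\rceil$. All blocks whose coordinates differ from those of $x$ by less than $n$ lie in $\Omega$. As $\Omega$ is not the whole fault, $A\ge n\min(n,L_y)$. It follows that

$$d(x)\le\sqrt2\,\ell.\tag{13}$$

When $\ell\le\xi$, Eq. (10) therefore holds throughout $\Omega$.

Finally, if $|x-z|\le d(z)/11$, then $z\in B(x,d(x)/10)$ and $d(x)\le12d(z)/11$. When Eq. (10) is summed over $x$ in one period, each $s_z$ thus has total weight at least $c$. We conclude that $M_0\le C\theta\sum_{x\in\Omega}d(x)\le C\theta A\ell$. ∎

***A slowly driven fault.*** Theorem 1 does not say which ruptures the dynamics selects. We now solve a case in which this can be decided.

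Take $k_2=0$, start from $h=w=0$, and increase $w$ slowly. One block $o$ acts as a repeating source. Whenever it lags the plate by a distance $a$, it jumps to $h_o=w$ and starts an avalanche, during which it counts as sliding but stays at $h_o=w$.

We suppose that a block with no sliding neighbor withstands slightly more than $f_+$, so that all events begin at $o$. A margin $Cf_-/\xi$ is enough, since we shall see that this bounds the uniform load accumulated in a whole cycle.

**Theorem 2.** *Let the strengths be fixed and arbitrary in $[f_-,f_+]$, with $f_+<2f_-$. Assume $L_y\ln(2L_y)\le\xi\le L_x$ and $C_*\theta\le a\le\theta\xi$, where $C_*\ge1$ depends only on $f_+/f_-$. Then:*

*(i) The catalog repeats every $2^p$ events, for some $p$. There are nested sets $\Omega_0\subset\dots\subset\Omega_p$, the last being the whole fault. Event number $n\le2^p$ breaks $\Omega_k$, where $2^k$ is the largest power of 2 dividing $n$.*

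*(ii) Every event obeys Eq. (2).*

*(iii) The events cover the scales from $a/\theta$ to $\xi$. For $\Omega_k$,*

$$\frac{c\,2^ka}{\theta\ln(2L_y)}\le\Lambda\le\frac{C\,2^ka}{\theta}.\tag{14}$$

The proof uses an auxiliary experiment, in which the plate and the block $o$ are moved by $w$ in one step from the unloaded state. Let $\Omega(w)$ be the resulting rupture and $H_w$ its slip. The maximum principle gives $0\le H_w\le w$, so

$$\mathcal LH_w=k_0w+Q\,\delta_o\ \text{ on }\Omega(w),\qquad Q=-K\nabla^2H_w(o)\ge0.\tag{15}$$

In particular, Eqs. (7), (10), (12) and (13) apply to $H_w$ whenever some block stays stuck.

*Nesting.* We first show that, for $w\ge C_*\theta$, the set $\Omega(2w)$ contains $\Omega(w)$ and all its neighbors. We may assume that $\Omega(2w)$ is not the whole fault. Put $\kappa=f_-/f_+>1/2$ and

$$g(x)=\kappa\min_{|e|\le1}H_{2w}(x+e).$$

The ratio $H_{2w}/2w$ is superharmonic on $\Omega(2w)$ and equals 1 at $o$. At a neighbor of $o$, it is therefore at least the probability that a random walk hits $o$ before reaching the distance $d(o)$. By recurrence in the plane, this probability tends to 1 as $d(o)$ grows. By Eq. (12), $d(o)$ is large when $C_*$ is large. We choose $C_*$ so that the probability exceeds $1/(2\kappa)$, which gives $g(o)\ge w$.

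Let $\tilde\sigma$ be the final stress in the experiment with drive $2w$. It is nonpositive on $\Omega(2w)$. It is below $f_+$ on the adjacent stuck blocks, and smaller still on the others, where it equals $2k_0w$. If $e$ attains the minimum at $x$, then

$$k_0w-\mathcal Lg(x)\le\kappa\,\tilde\sigma(x+e)-(2\kappa-1)k_0w.$$

Under the drive $w$, the profile $g$ thus has stress at most 0 where $g>0$, and below $f_-$ where $g=0$.

Now run the experiment with drive $w$. As long as the sliding set lies in $\{g>0\}$, the maximum principle keeps the slip below $g$. No block with $g=0$ can then fail. Hence $\Omega(w)\subset\{g>0\}$, which is the claim.

*Sequence of events.* Let $w_k=2^ka$ and $\Omega_k=\Omega(w_k)$. We show by induction that the first $2^k$ events are as in (i) and leave the displacement $H_{w_k}$. This is clear for $k=0$.

After event $2^k$, the stress vanishes on $\Omega_k\setminus\{o\}$. By nesting, all the earlier ruptures and their neighbors lie in $\Omega_k$. By linearity, the next $2^k-1$ events repeat the first $2^k-1$ exactly.

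In event $2^{k+1}$, the failures of event $2^k$ can be repeated as well. They lead to the sliding set $\Omega_k$ and the total displacement $2H_{w_k}$. The one-step experiment with drive $2w_k$ can pass through this same state, because doubling the drive doubles every stress. The order of failures is irrelevant, so both processes end at $H_{w_{k+1}}$.

Let $p$ be the first index for which $\Omega_p$ is the whole fault. It exists because $k_0w_k$ eventually exceeds $f_+$. At that point $h\equiv w_p$, the stress vanishes, and the cycle restarts. This proves (i).

*Compactness.* Fix $k<p$, and write $w=w_k$, $H=H_w$ and $\lambda=\min(d(o),\xi)$. We claim that

$$Q\le Cf_-\min(\lambda,L_y),\qquad w\le C\theta\,\big[\lambda+\min(\lambda,L_y)\ln(2L_y)\big].\tag{16}$$

For a disc contained in $\Omega_k$, of radius $\rho\le\xi$, summation against a smooth cutoff gives

$$\sum_{B(x,\rho/2)}\mathcal LH\le CK\langle H\rangle_{x,\rho}.\tag{17}$$

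For bounded $\rho$ this follows directly from $\mathcal LH\le5KH$. Note also that $B(o,\rho/2)$ contains at least $c\max(1,\rho/L_y)$ images of $o$.

Suppose first that $d(o)>\xi$. Some site $x$ then has $\xi<d(x)\le2\xi$. There, Eqs. (10), (15) and (17) give $k_0w\xi^2\le CK\theta\xi$, that is, $w\le C\theta\xi$. Equation (17) at $o$, with $\rho=\xi$ and $H\le w$, gives the bound on $Q$.

Suppose instead that $d=d(o)\le\xi$. Equations (10) and (17) at $o$, with $\rho=d/10$, give the bound on $Q$. Let $G=(d^{-2}-\nabla^2)^{-1}\delta_o$ on the fault. The stress $\mathcal L(w-H)$ equals $-Q$ at $o$ and is nonnegative elsewhere. Hence $v=w-H+QG/K$ satisfies $\nabla^2v\le v/d^2$. By Eqs. (10) and (11),

$$w\le\langle H\rangle_{o,d/10}+\langle v\rangle_{o,d/10}\le C\theta d+CQ\,G(o)/K.$$

Expand $G$ in Fourier modes and sum first over the wave number along $x$, using $d\le L_x$:

$$G(o)\le\frac C{L_y}\sum_{n=0}^{L_y-1}\Big(\frac1{d^2}+\frac{n^2}{L_y^2}\Big)^{-1/2}\le C\Big[\frac d{L_y}+\ln(2L_y)\Big].$$

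This completes the proof of Eq. (16).

Since $L_y\ln(2L_y)\le\xi$, Eq. (16) gives $w_k\le C\theta\xi$, or equivalently $k_0w_k\le Cf_-/\xi$. By Eq. (13), $\min(\lambda,L_y)\le\sqrt2\min(\ell,L_y)=\sqrt2A/\ell$. Summing Eq. (15) over $\Omega_k$ and using Eq. (5), we find

$$\frac{f_-P}5\le Q+k_0w_kA\le\frac{Cf_-A}{\Lambda}.\tag{18}$$

Every rupture is therefore compact. For the last event, $P=0$ and $\Lambda=\xi$. The bound $w_p\le C\theta\xi$ also holds, since $w_p$ equals $2w_{p-1}$ or $a$.

*Moments.* The slip of an event on $\Omega_k$ is at most $H_{w_k}$. The upper bound in Eq. (2) follows from Eq. (7) if $\ell<\xi$, and from $H_{w_k}\le w_k\le C\theta\xi$ otherwise.

For the lower bound, Eq. (9) holds for every box with $o\notin B^+$. If $r\le\ell/72$, the other boxes cover an area of at most $36\,r\min(r,L_y)\le A/2$. Summing over the admissible boxes and using Eq. (18),

$$\frac{f_-A}{30\,r}\le\frac{Cf_-A}{\Lambda}+\frac{CKM_0}{r^2}.$$

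Taking $r=\lfloor c\Lambda\rfloor$ with $c$ small proves (ii). If this gives $r<2$, Eq. (5) suffices.

Finally, $c\theta\Lambda\le\overline D\le w_k\le C\theta\Lambda\ln(2L_y)$, where the last step uses Eqs. (13) and (16), or the bound on $w_p$. This proves (iii). ∎

Theorem 2 also fixes the frequency of events. In each cycle, exactly $2^{p-k}$ ruptures contain $\Omega_k$. By Eq. (14), the cumulative frequency is proportional to $1/\Lambda$, within a factor of order $\ln(2L_y)$. To that accuracy, and on a discrete set of moments, the moment distribution has the exponent $\tau=4/3$ below $A_c$ and $\tau=3/2$ between $A_c$ and $A^*$.

***Viscoelastic interactions.*** The mechanism behind Eq. (2) is that delayed healing fixes the slope of the slip profile. A rupture cannot grow with a slope much below $\theta$, and it cannot stop with a slope much above it. Its mean slip is then proportional to the typical distance to a locked edge. This distance is $\sqrt A$ for small events and $A/L_y$ once the width is filled, and the driving springs screen it at $\xi$.

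Theorem 1 holds for any $k_2$ when the prestress is nonnegative, and viscosity enters only through $K$. The second crossover is

$$A^*=\min\Big(L_y\sqrt{\frac{k_1+k_2}{k_0}},\ \frac{k_1+k_2}{k_0}\Big).\tag{19}$$

This formula has three properties observed in Ref. [5]: $A^*$ increases with $k_2$, it is independent of size on wide faults, and the middle regime disappears on such faults. The VqEW exponents in Table I also lie within two error bars of ours. We conjecture that relaxation acts in that model as delayed healing, by leaving blocks more firmly pinned at rest than during slip. We have not proved this. For the VqEW automaton itself, our rigorous statement is Eq. (4).

In conclusion, a nearest-neighbor spring-block fault with delayed healing has exactly the empirical exponents 3/2, 2 and 1. Its crossovers lie at $L_y^2$ and $\xi L_y$, and in the solved catalog the slip saturates at a value of order $f_-/\sqrt{k_0k_1}$. The prefactors are bounded here but not evaluated. The solved catalog relies on a single repeating source, and its exponent $\tau$ is below the observed 1.7, which the VqEW simulations do reproduce. For other loadings, Theorem 1 reduces the moment-area law to the question of whether typical ruptures are compact.

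**References**

[1] C. H. Scholz, Bull. Seismol. Soc. Am. **72**, 1 (1982); **84**, 215 (1994).

[2] T. C. Hanks and W. H. Bakun, Bull. Seismol. Soc. Am. **92**, 1841 (2002).

[3] B. Romanowicz, Geophys. Res. Lett. **19**, 481 (1992).

[4] B. E. Shaw and S. G. Wesnousky, Bull. Seismol. Soc. Am. **98**, 1633 (2008); B. E. Shaw, *ibid.* **99**, 871 (2009).

[5] F. P. Landes and E. Lippiello, arXiv:1602.05517 (2016).

[6] Z. Olami, H. J. S. Feder, and K. Christensen, Phys. Rev. Lett. **68**, 1244 (1992).

[7] E. A. Jagla, F. P. Landes, and A. Rosso, Phys. Rev. Lett. **112**, 174301 (2014).

[8] G. Petrillo, E. Lippiello, F. P. Landes, and A. Rosso, arXiv:2005.00267 (2020).

[9] F. V. Pereyra Aponte and E. A. Jagla, arXiv:2604.13222 (2026); A. Rezzouk and A. Rosso, arXiv:2611.19863 (2026).

[10] H. Weng and J.-P. Ampuero, J. Geophys. Res. Solid Earth **124**, 8584 (2019).

[11] C. Cattania, Geophys. Res. Lett. **46**, 10384 (2019).

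[12] J. Lomnitz-Adler, J. Geophys. Res. **98**, doi:10.1029/93JB01390 (1993).

[13] H. Aleksanyan and H. Shahgholian, arXiv:1607.01525 (2016).

[14] W. M. Feldman and C. K. Smart, arXiv:1711.00965 (2017).

[15] H. W. Alt and L. A. Caffarelli, J. Reine Angew. Math. **325**, 105 (1981).
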